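\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Realizing spaces of periodic points in mean dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The points of prime period $p$ of a fixed-point free homeomorphism of a compact metric space form a free $\bZ_p$-space. Tsukamoto, Tsutaya and Yoshinaga proved that its $\bZ_p$-index is $O(p)$. We show that this is the only restriction: every sequence of compact metrizable free $\bZ_p$-spaces of index $O(p)$ occurs, up to equivariant homeomorphism, in a single dynamical system. The system can be taken to have mean dimension zero. We prove the same characterization, in terms of a relative index, when the fixed point set is an arbitrary compact polyhedron.
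\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A \emph{dynamical system} is a compact metrizable space $X$ with a homeomorphism $T$. We write $P_n(X)$ for the fixed point set of $T^n$. Throughout, $p$ is a prime and $\bZ_p=\bZ/p\bZ$. If $T$ has no fixed points, it generates a free $\bZ_p$-action on $P_p(X)$.

The size of a free $\bZ_p$-space $K$ is measured against the finite approximations to $E\bZ_p$. Let $E_k\bZ_p$ be the join of $k+1$ copies of $\bZ_p$, with $E_{-1}\bZ_p=\emptyset$. The \emph{index} $\ind K$ is the least $k$ for which there is an equivariant map $K\to E_k\bZ_p$. The \emph{coindex} $\coind K$ is the largest $k$ for which there is an equivariant map $E_k\bZ_p\to K$. All maps in this paper are continuous.

Any one compact metrizable free $\bZ_p$-space is the set of $p$-periodic points of a system, namely itself. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} discovered that the different primes are nevertheless not independent: every fixed-point free system satisfies
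\begin{equation}\label{eq:tty}
\ind P_p(X)=O(p).
\end{equation}
They used this to construct an aperiodic system without the marker property, and Shi \cite{Shi} later found such systems of finite mean dimension.

The estimate \eqref{eq:tty} raises the problem of determining which growth actually occurs. In \cite{TTY} it was left open whether the indices can be unbounded at all. Shi and Tsukamoto \cite{ST} answered this by constructing a fixed-point free system with $\coind P_p(X)\to\infty$.

\subsection{A realization theorem for points of prime period}
We determine not only the possible sequences of indices, but the possible sequences of spaces. We also allow fixed points.

Let $F$ be a compact polyhedron, possibly empty. A \emph{$\bZ_p$-space over $F$} is a compact metrizable $\bZ_p$-space $K$ whose fixed point set is identified with $F$. Its \emph{relative index} $\ind(K,F)$ is the infimum of those $k\geq -1$ for which there is an equivariant map from $K$ to the join $F*E_k\bZ_p$ that is the identity on $F$. For $F=\emptyset$ this is the usual index.

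\begin{thm}\label{thm:main}
Let $F$ be a compact polyhedron, and for each prime $p$ let $K_p$ be a $\bZ_p$-space over $F$. The following are equivalent.
\begin{enumerate}
\item $\sup_p \ind(K_p,F)/p<\infty$.
\item There is a dynamical system $X$ with $P_1(X)=F$ such that, for every prime $p$, the space $P_p(X)$ is equivariantly homeomorphic to $K_p$ relative to $F$.
\item There is a system as in \textup{(2)} which has mean dimension zero and no periodic points of composite least period.
\end{enumerate}
\end{thm}

By the Borsuk--Ulam theorem for $\bZ_p$, the space $E_k\bZ_p$ has index and coindex $k$; see \cite[\S6.2]{Mat}. Taking $F=\emptyset$ and $K_p=E_{n_p}\bZ_p$ therefore settles the growth problem.

\begin{cor}\label{cor:sequences}
A sequence of integers $n_p\geq -1$ is the index sequence of a fixed-point free system if and only if $n_p=O(p)$. In this case there is a fixed-point free system $X$ of mean dimension zero with
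\[
\ind P_p(X)=\coind P_p(X)=n_p\qquad\text{for all primes }p.
\]
\end{cor}

In particular, $\ind P_p(X)/p$ need not converge, and its upper limit is not bounded by any function of the mean dimension.

\subsection{Linear growth in mean dimension zero}
A free $\bZ_p$-space of index $k$ has dimension at least $k$. Linear growth of the index thus requires a number of parameters proportional to the period, while $Tx$ stays uniformly far from $x$. One might expect this to force positive mean dimension. The main step in the proof of Theorem~\ref{thm:main} is to show that it does not.

\begin{thm}\label{thm:core}
There is a closed shift-invariant set $Y\subset(\bR/3\bZ)^{\bZ}$ without fixed points such that $\mdim Y=0$ and $\coind P_p(Y)\geq p/4-1$ for every prime $p$.
\end{thm}

To see the difficulty, suppose that we round each entry of a sequence to a grid, using a continuous staircase function. If few entries lie near the jumps of the staircase, the rounded sequences form a set of small dimension. However, if the same staircase is used at every position, rounding is equivariant, and so it bounds the index as well.

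We therefore use different staircases at the different positions of a window of length $L$, with disjoint sets of jumps. Call a window bad if more than $d$ of its entries lie near their jumps, where $1\ll d\ll L$. An entry can be near a jump for only one placement of the window. Hence a $p$-periodic sequence has fewer than $p/d$ bad windows per period. Recording these windows maps the sequences that have one to a free $\bZ_p$-complex of dimension less than $p/d$. By obstruction theory, such a complex maps to a space of sequences that are much simpler at scale $L$, and we continuously exchange the old sequence for the simpler one. We repeat this at infinitely many scales, arranging that the changes made at different scales do not pile up in one place.

Thresholds that vary with time appear in the comparison of mean dimension with metric mean dimension by Lindenstrauss and Weiss \cite{LW}. The height functions of \S\ref{subsec:markers} are a variant of the dynamical Voronoi construction used in \cite{GLT}. The connectivity bound for independence complexes is known; see \cite{Mes,Eng}.

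\subsection{Other questions}
We only prescribe the points of prime period. We do not address the corresponding problem for all periods, where the inclusions $P_m(X)\subset P_{mn}(X)$ are part of the data. We also leave open whether linear growth of the index is compatible with finite topological entropy.

\section{Indices, mean dimension and markers}
In this section we prove the necessity of the linear bound and collect the tools for the construction. We repeatedly use the following standard fact, which is proved by induction over the skeleta \cite[\S6.2]{Mat}.

\begin{lem}\label{lem:obstruction}
A finite free $\bZ_p$-CW complex of dimension at most $m$ admits an equivariant map to every $(m-1)$-connected $\bZ_p$-space, and in particular to $E_m\bZ_p$. \qed
\end{lem}

As usual, $(-1)$-connected means non-empty.

\subsection{The relative index of periodic points}
For $F=\emptyset$, the next statement is the estimate \eqref{eq:tty} of \cite{TTY}.

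\begin{prop}\label{prop:necessary}
If $F=P_1(X)$ is a compact polyhedron, then $\ind(P_p(X),F)\leq Cp$ for a constant $C$ independent of $p$.
\end{prop}

\begin{proof}
Embed $F$ in some $\bR^N$, and choose a retraction $r:O\to F$ of an open neighborhood. If $F=\emptyset$, take $O=\emptyset$. Extend the embedding to a map $\phi:X\to\bR^N$. The set $A=\phi^{-1}(\bR^N\setminus O)$ is compact and contains no fixed point. By Urysohn's lemma and compactness, there is a map $\phi':X\to\bR^{N'}$ with $\phi'(x)\neq\phi'(Tx)$ for all $x\in A$. Put $\Phi=(\phi,\phi')$.

Let $W_p$ be the space of functions $\bZ_p\to\bR^{N+N'}$ with sum zero. The shift acts freely on its unit sphere $S(W_p)$. For $x\in P_p(X)$, define
\[
a(x)=\frac1p\sum_{i\in\bZ_p}\phi(T^ix),\qquad
v(x)=\bigl(\Phi(T^{i+1}x)-\Phi(T^ix)\bigr)_{i\in\bZ_p}\in W_p .
\]
The map $a$ is invariant and $v$ is equivariant. If $v(x)=0$, then $x\notin A$ and $a(x)=\phi(x)\in O$. Hence the invariant open sets $\{a\in O\}$ and $\{v\neq0\}$ cover $P_p(X)$. Let $(1-\tau,\tau)$ be an invariant partition of unity subordinate to them. Then
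\[
x\longmapsto (1-\tau(x))\,r(a(x))\ \oplus\ \tau(x)\,\frac{v(x)}{|v(x)|}
\]
is an equivariant map $P_p(X)\to F*S(W_p)$. It is the identity on $F$, where $v$ and $\tau$ vanish. Since $\dim S(W_p)<(N+N')p$, Lemma~\ref{lem:obstruction} finishes the proof.
\end{proof}

\subsection{Systems of mean dimension zero}
We recall the definition from \cite{Gro,LW}. Fix a metric $\dist$ on $X$ and put $\dist_n(x,y)=\max_{0\leq i<n}\dist(T^ix,T^iy)$. An \emph{$\epsilon$-embedding} is a map whose fibers have diameter less than $\epsilon$. Let $\Widim_\epsilon(X,\dist_n)$ be the least dimension of a compact polyhedron receiving an $\epsilon$-embedding from $(X,\dist_n)$. The \emph{mean dimension}
\[
\mdim(X,T)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\Widim_\epsilon(X,\dist_n)}{n}
\]
does not depend on the metric.

\begin{lem}\label{lem:closure}
The class of systems of mean dimension zero is closed under subsystems, countable products, joins, and adding an isolated fixed point. If $(X,T^m)$ belongs to it for some $m\geq1$, so does $(X,T)$. In particular, it contains every system with $T^m=\mathrm{id}$.
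\end{lem}

\begin{proof}
Mean dimension is monotone under inclusion, is subadditive under countable products, and satisfies $\mdim(X,T^m)=m\cdot\mdim(X,T)$; see \cite[\S2]{LW}. It vanishes for the identity map.

Assume $\dist\leq1$, and give the cone $CX$ the metric $|s-t|+\min(s,t)\dist(x,y)$. The cone on an $\epsilon$-embedding of $(X,\dist_n)$ is again an $\epsilon$-embedding, and its target has one more dimension. Thus $\mdim CX\leq\mdim X$. Finally, $X*X'$ is a subsystem of $CX\times CX'$, and $X\sqcup\{\mathrm{pt}\}$ is a subsystem of $CX$.
\end{proof}

\subsection{Markers and height functions}\label{subsec:markers}
We identify functions on $\bZ_p$ with $p$-periodic functions on $\bZ$, and let the generator act by $(T\mu)_i=\mu_{i+1}$. Supports are regarded as subsets of $\bZ$.

\begin{defn}
A \emph{marker} is a non-zero function $\mu:\bZ_p\to[0,1]$. For an integer $1\leq R<p$, let $M_p(R)$ be the space of markers with maximum $1$ such that any two distinct points of the support differ by more than $R$.
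\end{defn}

\begin{lem}\label{lem:spread}
If $1\leq R<p$ and $4Rm<p$, then every finite free $\bZ_p$-CW complex of dimension at most $m$ admits an equivariant map to $M_p(R)$.
\end{lem}

\begin{proof}
For a graph $G$, let $I(G)$ be the simplicial complex of its independent sets. Rescaling markers to have sum $1$ identifies $M_p(R)$ with $I(G)$ for a graph on $\bZ_p$ of degree at most $2R$. By Lemma~\ref{lem:obstruction}, it suffices to recall the following fact (cf.\ \cite{Mes,Eng}): if $G$ has $n$ vertices and degrees at most $\Delta$, and $n>2\Delta(k+1)$, then $I(G)$ is $k$-connected.

We include the proof, which is by induction on $k$. The case $k=-1$ is clear. Fix a vertex $v$. The stars of $v$ and of its neighbors in $G$ cover $I(G)$, and each star is a cone. For $2\leq t\leq k+2$, an intersection of $t$ of these stars is the independence complex of an induced subgraph with at least
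\[
n-t\Delta>2\Delta(k-t+2)
\]
vertices. By induction it is $(k-t+1)$-connected, and in particular non-empty. The nerve of the cover therefore contains the $(k+1)$-skeleton of the full simplex, and is $k$-connected. Under these conditions on the intersections, the nerve theorem \cite[Thm.\ 10.6]{Bj} says that $I(G)$ is $k$-connected if its nerve is.
\end{proof}

A marker may vanish on long intervals, so a limit of markers of growing period may be a fixed point of the shift. The following device removes this problem.

\begin{defn}
The \emph{height function} and the \emph{slopes} of a marker $\mu$ are
\[
h(\mu)_i=\max_{j\in\bZ}\bigl(\log\mu_j-|i-j|\bigr),\qquad
b(\mu)_i=h(\mu)_{i+1}-h(\mu)_i ,
\]
where $\log0=-\infty$.
\end{defn}

Only the $j$ with $|i-j|\leq p$ matter. Thus $h(\mu)$ is real valued and $p$-periodic, and depends continuously and equivariantly on $\mu$. It is $1$-Lipschitz in $i$, so $|b(\mu)_i|\leq1$.

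\begin{lem}\label{lem:height}
Let $\mu$ be a marker.
\begin{enumerate}
\item If $\mu_i=0$, then $b(\mu)_i=1$ or $b(\mu)_{i-1}=-1$.
\item Suppose $\mu=\max(c\mu',\nu)$, where $\mu'$ is a marker, $c\geq0$, and $\nu:\bZ_p\to[0,1]$. Suppose that $[t,t+L]$ contains $m$ points of $\supp\nu$. Then, for all but at most $2(m+1)$ integers $i\in[t,t+L)$, either $|b(\mu)_i|=1$, or else $c>0$ and $b(\mu)_i=b(\mu')_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=h(\mu)$. In (1), the maximum defining $h_i$ is attained at some $j\neq i$. If $j>i$, then $h_{i+1}\geq h_i+1$. If $j<i$, then $h_{i-1}\geq h_i+1$.

For (2), cut $[t,t+L]$ into at most $m+1$ closed intervals whose interiors miss $\supp\nu$. On such an interval $J$,
\[
h_i=\max\bigl(A-i,\ \log c+h(\mu')_i,\ B+i\bigr)
\]
for constants $A,B\in[-\infty,\infty)$. Since $h$ is $1$-Lipschitz, the integers with $h_i=A-i$ form an initial segment of $J$, and those with $h_i=B+i$ form a final segment. At the integers between these two segments, $c>0$ and $h_i=\log c+h(\mu')_i$. The conclusion holds whenever $i$ and $i+1$ lie in the same one of the three segments. This leaves at most two exceptions in $J$.
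\end{proof}

\section{A subshift of mean dimension zero with linear coindex}
This section proves Theorem~\ref{thm:core}. We first define $Y$ and compute its mean dimension, and then construct the equivariant maps into it.

\subsection{Definition of the subshift}
Put $L_0=3$ and $D_1=\{0\}$. For $k\geq1$, define recursively
\begin{equation}\label{eq:constants}
\begin{gathered}
\delta_k=\max D_k,\qquad q_k=2\delta_k+2L_{k-1}+1,\qquad D_{k+1}=D_k\cup(D_k+q_k),\\
R_k=k2^kq_k,\qquad d_k=4R_k,\qquad L_k=kd_k .
\end{gathered}
\end{equation}
These constants do not depend on $p$. The $L_k$ increase, and we have $|D_k|=2^{k-1}$, $q_k\geq7$ and $R_k\geq2q_k$.

For each $k\geq1$ and $0\leq j<L_k$, choose a finite union of open intervals $V_{k,j}\subset(-1,1)$ and a function $\chi_{k,j}:[-1,1]\to[0,1]$ such that
\begin{itemize}
\item each component of $[-1,1]\setminus V_{k,j}$ has length less than $1/(kL_k)$;
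\item $\chi_{k,j}$ is continuous and equals $1$ on $V_{k,j}$;
\item for fixed $k$, the functions $\chi_{k,j}$ have pairwise disjoint supports.
\end{itemize}
To do so, take $L_k$ pairwise disjoint, sufficiently dense finite subsets of $(-1,1)$ and thicken them slightly.

\begin{defn}
Let $Y$ be the set of $z\in(\bR/3\bZ)^\bZ$ such that each difference $z_{i+1}-z_i$ has a representative $b_i\in[-1,1]$, and such that for every $t\in\bZ$:
\begin{enumerate}
\item[(Y1)] at least one of $b_t,\dots,b_{t+4}$ has absolute value $1$;
\item[(Y2)] for every $k\geq1$, at most $2d_k$ integers $j\in[0,L_k)$ satisfy $b_{t+j}\in V_{k,j}$.
\end{enumerate}
\end{defn}

The representatives $b_i$ are unique and depend continuously on $z$. As the $V_{k,j}$ are open, $Y$ is closed. It is shift-invariant, and it has no fixed points by (Y1).

\begin{prop}\label{prop:mdim}
$\mdim Y=0$.
\end{prop}

\begin{proof}
For $s\in[-1,1]$, let $r_{k,j}(s)$ be the length of $V_{k,j}\cap[-1,s]$. This function is continuous, its fibers have diameter less than $1/(kL_k)$, and it takes finitely many values outside $V_{k,j}$. Define
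\[
f_k:Y\to(\bR/3\bZ)\times[0,2]^{L_k},\qquad
f_k(z)=\bigl(z_0,(r_{k,j}(b_j))_{0\leq j<L_k}\bigr).
\]
By (Y2), all but at most $2d_k$ of the last $L_k$ coordinates lie in a fixed finite set. The image of $f_k$ is thus contained in a compact polyhedron of dimension at most $2d_k+1$. If $f_k(z)=f_k(z')$, summing the differences $b_j-b_j'$ gives $|z_i-z'_i|<1/k$ for $0\leq i\leq L_k$. Here $|\cdot|$ denotes distance in $\bR/3\bZ$.

Use the metric $\dist(z,z')=\sup_i2^{-|i|}|z_i-z'_i|$. Given $\epsilon>0$, choose $w\geq1$ with $2^{1-w}<\epsilon$, and let $k>1/\epsilon$. The product of the maps $f_k\circ T^{-w+aL_k}$, over the integers $0\leq a\leq(n+2w)/L_k$, is an $\epsilon$-embedding of $(Y,\dist_n)$. Hence
\[
\lim_{n\to\infty}\frac{\Widim_\epsilon(Y,\dist_n)}n\leq\frac{2d_k+1}{L_k}\leq\frac3k .
\]
Now let $k\to\infty$.
\end{proof}

\subsection{Exchanging markers}
Fix a prime $p$, and put
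\[
m_p=\lceil p/4\rceil-1,\qquad S=E_{m_p}\bZ_p .
\]
Everything constructed below is a continuous equivariant function of $x\in S$, with the trivial action on scalars. We omit $x$ from the notation, and write $s_+=\max(s,0)$.

\begin{construction}\label{constr}
Since $4m_p<p$, Lemma~\ref{lem:spread} gives an equivariant map $\mu^0:S\to M_p(1)$. For $k\geq1$ we define functions $\pi^k,e^k,\nu^k,\mu^k:\bZ_p\to[0,1]$ and a number $\beta_k\in[0,1]$. Assume that the earlier stages have been defined and that $\mu^{k-1}$ is a marker.

\emph{Step 1: the bad windows.} For $t\in\bZ_p$, put
\[
\sigma_t=\sum_{j=0}^{L_k-1}\chi_{k,j}\bigl(b(\mu^{k-1})_{t+j}\bigr),\qquad
\rho_t=(\sigma_t-d_k)_+,\qquad
\beta_k=\min\bigl(1,\max_t\rho_t\bigr).
\]
If $\beta_k<1$, then $\sigma_t<d_k+1$ for all $t$. Hence
\begin{equation}\label{eq:good}
\beta_k<1\ \Longrightarrow\ \#\{0\leq j<L_k: b(\mu^{k-1})_{t+j}\in V_{k,j}\}\leq d_k\quad\text{for all }t.
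\end{equation}
On the other hand, the $\chi_{k,j}$ have disjoint supports, so
\begin{equation}\label{eq:count}
\sum_{t\in\bZ_p}\sigma_t=\sum_{i\in\bZ_p}\sum_{j=0}^{L_k-1}\chi_{k,j}\bigl(b(\mu^{k-1})_i\bigr)\leq p .
\end{equation}
Thus $\rho_t>0$ for fewer than $p/d_k$ elements $t\in\bZ_p$.

\emph{Step 2: spreading them out.} If $p\leq d_k$, then $\beta_k=0$ on all of $S$, and we put $\pi^k=0$. Otherwise, let $\Sigma$ be the simplicial complex of subsets of $\bZ_p$ with fewer than $p/d_k$ elements. Since $p$ is prime, $\bZ_p$ permutes its non-empty simplices freely. We have $4R_k\dim\Sigma<p$ and $R_k<p$, so Lemma~\ref{lem:spread} gives an equivariant map $\psi:\Sigma\to M_p(R_k)$. Put
\[
\pi^k=\beta_k\cdot\psi\Bigl(\rho\Big/\sum_{t\in\bZ_p}\rho_t\Bigr)\quad\text{if }\beta_k>0,
\qquad \pi^k=0\quad\text{if }\beta_k=0 .
\]
This is continuous because $\psi$ is bounded. In all cases $\max\pi^k=\beta_k$, and distinct points of $\supp\pi^k$ differ by more than $R_k$.

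\emph{Step 3: avoiding the earlier stages.} Put
\begin{align*}
e^k_i&=\max\{\pi^k_u:\ u-L_{k-1}\leq i\leq u+\delta_k+L_{k-1}\},\\
\nu^k_i&=\Bigl(2\max_{a\in D_k}\pi^k_{i-a}-1\Bigr)_+\ \prod_{1\leq l<k}(1-2e^l_i)_+ .
\end{align*}

\emph{Step 4: the exchange.} Put
\[
\mu^k=\max\bigl((1-\beta_k)\mu^{k-1},\ \nu^k\bigr).
\]
\end{construction}

The next lemma allows the induction to continue. It is the reason for introducing the sets $D_k$.

\begin{lem}\label{lem:nonzero}
The function $\mu^k$ is a marker.
\end{lem}

\begin{proof}
This is clear if $\beta_k<1$. If $\beta_k=1$, choose $t$ with $\pi^k_t=1$. It suffices to find $i\in t+D_k$ with $e^l_i=0$ for all $1\leq l<k$, since then $\nu^k_i=1$.

Let $1\leq l<k$ and $s\in\bZ$. We claim that $e^l$ vanishes identically on at least one of the two halves $s+D_l$ and $s+q_l+D_l$ of $s+D_{l+1}$. Otherwise $\supp\pi^l$ would meet both
\[
J=[s-\delta_l-L_{l-1},\ s+\delta_l+L_{l-1}]\qquad\text{and}\qquad J+q_l .
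\]
As $J$ has length $q_l-1$, this gives two distinct points of $\supp\pi^l$ at distance less than $2q_l\leq R_l$, a contradiction.

Start from $t+D_k$ and apply the claim for $l=k-1,\dots,1$ in turn, each time passing to a half on which $e^l$ vanishes. We end with a translate of $D_1=\{0\}$, which is the required point.
\end{proof}

\subsection{Sparseness of the new markers}
The number of non-trivial stages of the construction grows with $p$. We need bounds for their combined effect that do not.

\begin{lem}\label{lem:sparse}
Let $l\geq0$ and $I=[t,t+L_l]$.
\begin{enumerate}
\item $I$ contains at most $2^l$ points of $\bigcup_{k>l}\supp\nu^k$.
\item If $l\geq1$, then $I$ contains at most $(8l+1)2^{l-1}$ points of $\supp\nu^l$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\nu^k_j>0$. Then $j\in u+D_k$ for some $u$ with $\pi^k_u>1/2$. Therefore $e^k_i>1/2$ whenever $|i-j|\leq L_{k-1}$, and so $\nu^{k'}_i=0$ for these $i$ and all $k'>k$. Since $L_{k-1}\geq L_l$ for $k>l$, it follows that $I$ meets $\supp\nu^k$ for at most one $k>l$.

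For this $k$, we have $\supp\nu^k\subset\supp\pi^k+D_k$. Distinct translates $u+D_k$ with $u\in\supp\pi^k$ are more than $R_k-\delta_k>L_{k-1}$ apart, so $I$ meets only one of them. For $l<j<k$, the two halves of a translate of $D_{j+1}$ are at distance $q_j-\delta_j>L_{j-1}\geq L_l$, so $I$ meets at most one half. Descending from $j=k-1$, we find that $I\cap\supp\nu^k$ lies in a single translate of $D_{l+1}$. This proves (1).

For (2), the points $u\in\supp\pi^l$ for which $u+D_l$ meets $I$ lie in an interval of length $L_l+\delta_l\leq2L_l=8lR_l$. There are at most $8l+1$ of them, and $|D_l|=2^{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Once $d_k\geq p$, we have $\beta_k=0$ and $\nu^k=0$ on all of $S$, so $\mu^k=\mu^{k-1}$. Let $\mu$ be the final marker. Then
\[
S\to(\bR/3\bZ)^\bZ,\qquad x\mapsto h(\mu)\bmod 3
\]
is continuous and equivariant, and its values are $p$-periodic. Since $m_p\geq p/4-1$, and in view of Proposition~\ref{prop:mdim}, it remains to check that the slopes $b_i=b(\mu)_i$ satisfy (Y1) and (Y2).

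For (Y1), note that $\supp\mu\subset\supp\mu^0\cup\bigcup_{k\geq1}\supp\nu^k$. Among the four integers $t+1,\dots,t+4$, at most two lie in $\supp\mu^0$. By Lemma~\ref{lem:sparse}(1) with $l=0$, at most one lies in the union of the other supports. So $\mu$ vanishes at one of the four, and Lemma~\ref{lem:height}(1) gives (Y1).

For (Y2), fix $l\geq1$ and $t\in\bZ$. Unwinding Step 4 gives
\[
\mu=\max(c\mu^{l-1},\nu),\qquad c=\prod_{k\geq l}(1-\beta_k),\qquad
\supp\nu\subset\bigcup_{k\geq l}\supp\nu^k .
\]
By Lemma~\ref{lem:sparse}, the number $m$ of points of $\supp\nu$ in $[t,t+L_l]$ is at most $(8l+3)2^{l-1}$. Thus
\[
2(m+1)\leq12\,l\,2^l\leq d_l .
\]
Now consider the $j\in[0,L_l)$ with $b_{t+j}\in V_{l,j}$. For these $|b_{t+j}|\neq1$. By Lemma~\ref{lem:height}(2), all but at most $d_l$ of them satisfy
\[
c>0\qquad\text{and}\qquad b(\mu^{l-1})_{t+j}=b_{t+j}\in V_{l,j}.
\]
But $c>0$ implies $\beta_l<1$, so by \eqref{eq:good} at most $d_l$ integers $j$ have this property. The total is at most $2d_l$, as required.
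\end{proof}

\section{Realizing prescribed spaces of periodic points}
The system $Y$ receives maps from large free $\bZ_p$-spaces, but their images may accumulate on unwanted periodic points. In this section we first make them accumulate on an aperiodic set. We then replace them by the prescribed spaces.

\subsection{An aperiodic limit set}
As in \cite{TTY}, we exclude a period $m$ by using that multiplication by $m$ is an automorphism of $\bZ_p$ for $p>m$. We regard a $\bZ_p$-space as a dynamical system through the generator $1$.

\begin{prop}\label{prop:aperiodic}
Let $k_p\geq0$ be integers with $k_p=O(p)$. There is a system $Z$ of mean dimension zero with a decreasing sequence of subsystems $Z^{(p)}$, indexed by the primes, such that
\begin{enumerate}
\item $Z^{(\infty)}=\bigcap_pZ^{(p)}$ has no periodic points;
\item for every $p$ there is an equivariant map $g_p:E_{k_p}\bZ_p\to Z^{(p)}$.
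\end{enumerate}
\end{prop}

\begin{proof}
Choose an integer $N$ with $k_p+1\leq Np/4$ for all $p$. Let $Y'$ be the join of $N$ copies of the system $Y$ of Theorem~\ref{thm:core}. It has no fixed points, and $\mdim Y'=0$ by Lemma~\ref{lem:closure}. The join of $N$ copies of $E_{m_p}\bZ_p$ is $E_{N(m_p+1)-1}\bZ_p$, which contains $E_{k_p}\bZ_p$. Hence there are equivariant maps $\gamma_p:E_{k_p}\bZ_p\to Y'$.

For $m\geq1$, let $Y_m=(Y')^m$ with the homeomorphism
\[
T_m(y_0,\dots,y_{m-1})=(y_1,\dots,y_{m-1},Ty_0).
\]
Then $T_m^m=T\times\dots\times T$. Consequently $P_m(Y_m)=\emptyset$, and $\mdim Y_m=0$ by Lemma~\ref{lem:closure}.

If $m<p$, multiplication by $m^{-1}$ on $\bZ_p$ induces a homeomorphism $\alpha$ of $E_{k_p}\bZ_p$ with $\alpha T^m=T\alpha$. The map
\[
\gamma_{p,m}:E_{k_p}\bZ_p\to Y_m,\qquad
x\mapsto\bigl(\gamma_p\alpha(x),\ \gamma_p\alpha(Tx),\ \dots,\ \gamma_p\alpha(T^{m-1}x)\bigr)
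\]
is then equivariant. Put
\[
Z=\prod_{m\geq1}\bigl(Y_m\sqcup\{*\}\bigr),\qquad
Z^{(p)}=\{z\in Z: z_m\in Y_m\text{ for all }m<p\},
\]
where $*$ is fixed. Again $\mdim Z=0$. The intersection $Z^{(\infty)}=\prod_mY_m$ has no periodic points. Finally, let $g_p$ have the coordinates $\gamma_{p,m}$ for $m<p$ and $*$ for $m\geq p$.
\end{proof}

\subsection{Proof of the realization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:necessary}.

Assume (1). Choose integers $k_p\geq0$ with $k_p=O(p)$, and equivariant maps $K_p\to F*E_{k_p}\bZ_p$ that are the identity on $F$. Let $Z$ and $g_p$ be as in Proposition~\ref{prop:aperiodic}. Composing with $\mathrm{id}_F*g_p$ gives equivariant maps
\[
f_p:K_p\to F*Z^{(p)}\subset F*Z
\]
that are the identity on $F$.

Let $Q_p=K_p/F$, with base point $*$. When $F=\emptyset$, this means $K_p$ with a disjoint base point. Put $Q=\prod_pQ_p$, and denote its base point by $*$ as well. By Lemma~\ref{lem:closure}, the system $(F*Z)\times Q$ has mean dimension zero. Define
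\[
\iota_p:K_p\to(F*Z)\times Q,\qquad \iota_p(x)=(f_p(x),[x]_p),
\]
where $[x]_p$ has the class of $x$ as its $p$-th coordinate and $*$ as every other coordinate. The second component separates any two points that are not both in $F$, and the first separates the points of $F$. Thus $\iota_p$ is an equivariant embedding. Put
\[
X=\bigl((F*Z^{(\infty)})\times\{*\}\bigr)\ \cup\ \bigcup_p\iota_p(K_p).
\]

This set is invariant, and we claim that it is closed. Each set in the union is compact, so it suffices to consider a convergent sequence $\iota_{p_n}(x_n)$ with $p_n\to\infty$. The second components converge to $*$. The limit of the first components lies in every $F*Z^{(p)}$, hence in $F*Z^{(\infty)}$. This proves the claim. As a subsystem of $(F*Z)\times Q$, the system $X$ has mean dimension zero.

Since $Z^{(\infty)}$ has no periodic points, the periodic points of $F*Z^{(\infty)}$ are exactly the points of $F$. Every point of $\iota_p(K_p\setminus F)$ has least period $p$. Therefore $P_1(X)=F\times\{*\}$ and $P_p(X)=\iota_p(K_p)$ for all $p$, and $X$ has no other periodic points. This proves (3).
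\end{proof}

\end{document}
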